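\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ETF}{E^{\rm TF}}
\newcommand{\Ein}{E^{\rm in}}

\begin{document}

\title{One-body decay and finite lifetime of an interacting Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the decay of a harmonically trapped Bose-Einstein condensate under one-body loss from the many-body Hamiltonian of a repulsive gas, assuming that the cloud stays close to thermal equilibrium. We obtain a closed-form law for every initial temperature from zero up to the critical temperature $T_c$. For a fixed nonzero thermal fraction it reduces to the ideal-gas law, in which the thermal cloud lives $\frac43$ times as long as the atomic lifetime $\tau$. For colder clouds the ideal-gas law fails, because lost atoms leave the kinetic energy of their pair correlations behind. Even a gas prepared in its ground state builds up a thermal cloud and decays non-exponentially, and its condensate vanishes at the time $3\tau\ln(3.78\,k_BT_c/s\mu)$. Here $\mu$ is the initial chemical potential and $s$ is a two-body constant, equal to one for hard spheres. These results are asymptotically exact in the dilute Thomas-Fermi limit of an infinitely deep trap.
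\end{abstract}

\maketitle

\section{Introduction}

Every trapped atomic gas loses atoms. Once the density is too low for inelastic collisions to matter, what remains is one-body loss, which removes each atom at the same rate $1/\tau$. The total atom number then falls exponentially. The number of atoms in a Bose-Einstein condensate (BEC) need not do so, since elastic collisions keep redistributing atoms between the condensate and the thermal cloud.

Zin {\it et al.}~\cite{zin} worked this out for an ideal gas kept in equilibrium in a harmonic trap. They found that the condensate feeds the thermal cloud, which acquires the lifetime $\frac43\tau$, and is itself used up in a finite time. Knoop {\it et al.}~\cite{knoop} observed this atomic transfer in metastable helium. Both works tie the effect to the presence of a considerable thermal fraction. Zin {\it et al.} also solved a mean-field model numerically. In that model each lost condensate atom carries away the chemical potential, so a pure condensate stays pure and its one-body decay is exponential. Dogra {\it et al.}~\cite{dogra} later applied similar equilibrium arguments to three-body loss in a homogeneous gas.

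Beyond mean-field theory, the removal of an atom excites the atoms that remain. This was shown for fermions by Timmermans~\cite{timmermans}, and for the modes of a BEC by Dziarmaga and Sacha~\cite{dziarmaga}; see also Ref.~\cite{phonons}. Bouchoule {\it et al.}~\cite{bouchoule} found that the heating rate diverges for contact interactions and is regularized by a finite reservoir width or interaction range. They also computed the temperature of a slowly decaying BEC. These condensate calculations rest on Bogoliubov theory, which needs a small thermal fraction and cannot follow a condensate to its end. On the rigorous side, Deuchert {\it et al.}~\cite{dsy} determined the equilibrium state of the trapped gas in the Gross-Pitaevskii limit, where the chemical potential is comparable to the level spacing. We know of no derivation of the decay law from an interacting Hamiltonian.

In this paper we give such a derivation for the whole dilute Thomas-Fermi regime. We keep the assumption of thermalization made in Refs.~\cite{zin,knoop}, in a weaker form, and make no mean-field or Bogoliubov approximation. We prove the $\frac43\tau$ law where it holds and find the law that replaces it at low temperature. In particular, non-exponential decay does not require any initial thermal fraction.

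\section{Theory}

\subsection{Energy balance of trap loss}

We set $\hbar=2m=k_B=1$ and fix trap frequencies with $\omega_1\omega_2\omega_3=1$. A cloud of $n$ bosons has the Hamiltonian
\begin{equation}
H_n=\sum_{i=1}^n h_i+\sum_{i<j}v(x_i-x_j),
\end{equation}
where $h=-\nabla^2+V$ and $V(x)=\frac14\sum_\alpha\omega_\alpha^2x_\alpha^2$. The interaction $v(x)=a^{-2}w(x/a)$ has scattering length $a$. Its shape $w$ is fixed, and is either a hard sphere or a bounded, nonnegative, radial function of finite range.

The scattering length of $\lambda w$ is
\begin{equation}
A(\lambda)=\frac1{8\pi}\min_f\int\left(2|\nabla f|^2+\lambda wf^2\right),
\end{equation}
where $f\to1$ at infinity, and $A(1)=1$. Following Lieb and Seiringer~\cite{ls}, we use the minimizer at $\lambda=1$ to define the kinetic share of the scattering energy,
\begin{equation}
s=\frac1{4\pi}\int|\nabla f|^2=1-A'(1).
\label{s}
\end{equation}
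One has $0<s\le1$, with $s=1$ for hard spheres.

The Thomas-Fermi chemical potential and energy are
\begin{equation}
\mu_n=\left(\tfrac{15}{8}na\right)^{2/5},\qquad \ETF_n=\tfrac57n\mu_n .
\end{equation}
We use one known many-body result~\cite{lsy,lssy}: if $n\to\infty$ and $\mu_na^2\to0$, the ground state energy of $H_n$ is
\begin{equation}
E^0_n=[1+o(1)]\,\ETF_n+O(n).
\label{gs}
\end{equation}
This combines the Thomas-Fermi limit theorem, for $na\to\infty$, with the Gross-Pitaevskii upper bound, for bounded $na$.

One-body loss has the jump operators $\hat\psi(x)/\sqrt\tau$. With $n$ atoms present, a loss occurs at rate $n/\tau$ whatever the state, and it replaces the state by its partial trace over one atom. We start from $N$ atoms and use $n$ as a clock,
\begin{equation}
t=\tau\ln(N/n).
\end{equation}
The actual time at which $n$ atoms remain is a sum of independent exponential waiting times. It has mean $t+O(\tau/n)$ and variance at most $\tau^2/n$.

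Let $\rho_n$ be the state of the $n$ atoms just before the next loss, averaged over the instants of the losses. Let $e_n=\Tr H_n\rho_n/n$, and let $W_n$ be the mean of $\sum_{i<j}v$ in $\rho_n$. Between losses we allow any evolution that conserves atom number and mean energy. A partial trace multiplies one-body sums by $1-1/n$ and pair sums by $1-2/n$. Hence, exactly,
\begin{equation}
e_{n-1}=e_n-\frac{W_n}{n(n-1)} .
\label{balance}
\end{equation}
This is a form of Koltun's sum rule for the removal energy~\cite{koltun}. For hard spheres $W_n=0$, so the energy per atom is conserved.

\subsection{Atomic transfer with interactions}

Let $G_n$ be the canonical Gibbs state of $H_n$ with the same mean energy as $\rho_n$, and let $T_n\ge0$ be its temperature. We define $\sigma_n=(ne_N)^{1/4}$, which will turn out to be the scale of $T_n$. The entropy $S$ then has the scale $\sigma_n^3$. Our thermalization assumption is that, for some fixed $\xi>0$,
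\begin{equation}
\Delta_n\equiv S(G_n)-S(\rho_n)\le\sigma_n^{3-\xi}.
\label{assumption}
\end{equation}
Complete equilibration between losses, as assumed in Refs.~\cite{zin,knoop}, is the case $\Delta_n=0$.

We write $\mu=\mu_N$, $\zeta_p=\zeta(p)$ and $T_c=(N/\zeta_3)^{1/3}$. The dilute Thomas-Fermi limit is
\begin{equation}
\mu\to\infty,\qquad \eta\equiv\mu/T_c\to0,
\label{limit}
\end{equation}
with no relation between the two rates. The initial peak gas parameter $\mu a^2/8\pi$ is proportional to $\eta^6$. We allow any initial energy with $e_N\le(3\zeta_4/\zeta_3)T_c$, which is the ideal-gas value at the transition.

As in a bimodal fit, we separate a narrow core from a broad cloud. The thermal number $N_T$ is the mean number of atoms in the region $V(x)>\kappa T_n$, and $N_C=n-N_T$. In statements about $N_T$ and $N_C$, we let $\kappa\to0$ after the limit (\ref{limit}). Two atom numbers enter the result:
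\begin{align}
N_{T0}&=\zeta_3\left(\frac{[Ne_N-\ETF_N]_+}{3\zeta_4}\right)^{3/4},\\
N_h&=\zeta_3\left(\frac{\ETF_N}{3\zeta_4}\right)^{3/4}
=N\left(\frac{5\zeta_3\,\eta}{21\zeta_4}\right)^{3/4},
\end{align}
where $[x]_+=\max(x,0)$. The first is the size of an ideal thermal cloud holding the initial excitation energy. The second is the size of one holding the ground state energy.

\medskip
\noindent\textbf{Theorem.} {\it Assume Eq.~(\ref{assumption}) and define
\begin{equation}
t_*=3\tau\ln\frac{N^{4/3}}{N_{T0}^{4/3}+sN_h^{4/3}} .
\label{tstar}
\end{equation}
Fix $\delta>0$. In the limit (\ref{limit}), uniformly for $\delta\tau\le t\le t_*+\tau/\delta$, one has $N_T=[1+o(1)]\min\{n,M(t)\}$, where
\begin{equation}
M(t)=e^{-3t/4\tau}\Big[N_{T0}^{4/3}+sN_h^{4/3}\big(1-e^{-2t/5\tau}\big)\Big]^{3/4}.
\label{law}
\end{equation}
The condensate fraction is
\begin{equation}
N_C/n=\big[1-e^{-(t_*-t)/4\tau}\big]_++o(1).
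\label{fraction}
\end{equation}
For $t\ge t_*+\delta\tau$ in this range, every eigenvalue of the one-body density matrix is $o(n)$.}
\medskip

If $N_{T0}/N$ is fixed and positive, the term with $N_h$ is negligible. We then recover $N_T=N_{T0}e^{-3t/4\tau}$ and $t_*=4\tau\ln(N/N_{T0})$, now for an interacting gas. For $N_{T0}/N\lesssim\eta^{3/4}$ the new term is of leading order. The decay rate $1/\tau'=-\dot M/M$ is
\begin{equation}
\frac1{\tau'}=\frac3{4\tau}\left[1-\frac{\frac25\,sN_h^{4/3}e^{-2t/5\tau}}{N_{T0}^{4/3}+sN_h^{4/3}(1-e^{-2t/5\tau})}\right].
\label{rate}
\end{equation}
It depends on time and is always below $3/4\tau$.

If the gas starts in its ground state, $N_{T0}=o(N_h)$ by Eq.~(\ref{gs}). A thermal cloud then appears and grows until $t=\frac52\tau\ln\frac75\approx0.84\,\tau$. The condensate vanishes at
\begin{equation}
t_*=3\tau\ln\frac{21\zeta_4}{5\zeta_3\,s\eta}+o(\tau)\approx3\tau\ln\frac{3.78}{s\eta}.
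\label{pure}
\end{equation}
The reason is that a lost atom removes on average only the energy $(1-\frac27s)\mu_n$, whereas the ground state energy drops by $\mu_n$. The mean-field model of Ref.~\cite{zin} amounts to setting $s=0$.

\section{Derivation}

We first find the equilibrium properties of the cloud, with errors small compared to its thermal energy. We then sum Eq.~(\ref{balance}). Below, $g_p(z)=\sum_{j\ge1}z^j/j^p$, and $C$ and $c$ are positive constants independent of $N$, $n$ and $a$.

\subsection{Free energy}

Consider a sequence of values of $n$, $a$ and $T$ with
\begin{equation}
\begin{gathered}
T\to\infty,\qquad n/T^4\to0,\qquad \mu_n/T\to0,\\
n/T^3\to\nu\in(0,\infty],\qquad \ETF_n/T^4\to b<\infty .
\end{gathered}
\label{regime}
\end{equation}
Define $z\in(0,1]$ by $g_3(z)=\min(\nu,\zeta_3)$, and put
\begin{align}
\Phi(\nu)&=\nu\ln z-g_4(z),\\
D(y)&=(4\pi)^{-3/2}g_{3/2}\big(ze^{-V(y)}\big),\\
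P(u)&=(4\pi)^{-3/2}\int g_{5/2}\big(ze^{-V(y)-u(y)}\big)\,d^3y .
\end{align}
Here $\nu\ln z=0$ if $z=1$. Note that $\int D=g_3(z)$ and $P(0)=g_4(z)$.

\medskip
\noindent\textbf{Lemma 1.} {\it Let $u$ be bounded and continuous, vanish near the origin, and satisfy $|u|\le V/2$. Let $F(u)$ be the canonical free energy of $H_n+T\sum_iu(x_i/\sqrt T)$ at temperature $T$. Under (\ref{regime}),
\begin{align}
\liminf F(u)/T^4&\ge b+\nu\ln z-P(u),\label{lower}\\
\lim F(0)/T^4&=b+\Phi(\nu).\label{free}
\end{align}}

As in Ref.~\cite{dsy}, the proof exploits the fact that the condensate is much smaller than the thermal cloud.

\smallskip
\noindent{\it Localization.} Since $a\sqrt T=\frac8{15}(\mu_n/T)^{5/2}T^3/n\to0$, the gas is dilute. Equation (\ref{gs}) therefore gives
\begin{equation}
E^0_k=\ETF_k+o(T^4)\quad\text{uniformly for }k\le2n .
\label{gsuniform}
\end{equation}
For $k\ll n$ this follows because both energies increase with $k$.

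Fix a small $\kappa>0$ such that $u=0$ where $V\le\kappa$. Choose smooth functions $\chi_1,\chi_2$ of $V(x)/\kappa T$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $V\le\kappa T/2$ and $\chi_1=0$ for $V\ge\kappa T$. Then $|\nabla\chi_j|^2$ and $|\nabla^2\chi_j|$ are at most $C/\kappa T$. For $I\subset\{1,\dots,n\}$ put $\chi_I=\prod_{i\in I}\chi_1(x_i)\prod_{i\notin I}\chi_2(x_i)$. Since $\sum_I\chi_I^2=1$, the product rule gives, for normalized $\Psi$,
\begin{equation}
\langle\Psi,H_n\Psi\rangle=\sum_I\langle\chi_I\Psi,H_n\chi_I\Psi\rangle+O(n/\kappa T).
\label{ims}
\end{equation}

\smallskip
\noindent{\it Lower bound.} In each term of Eq.~(\ref{ims}) we drop all interactions involving an atom outside $I$. By Eq.~(\ref{gsuniform}) and the convexity of $\ETF_k$, the atoms in $I$ have energy at least $\ETF_n-\mu_n(n-|I|)-o(T^4)$. Summing over $I$ gives
\begin{equation}
H_n\ge\ETF_n-o(T^4)+\sum_i\big[\chi_2(h-\mu_n)\chi_2\big]_i .
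\label{operator}
\end{equation}
Fix $0<\epsilon\le\frac14$. For large $T$ we have $\mu_n\le\epsilon V$ on the support of $\chi_2$. The quadratic form of the last operator is then at least
\begin{equation*}
(1-\epsilon)\int_{V>\kappa T}\big(|\nabla\psi|^2+V|\psi|^2\big)-\frac{C}{\kappa T}\|\psi\|^2 .
\end{equation*}
We apply Eq.~(\ref{operator}) to $(1-\epsilon)H_n$ and use $v\ge0$ in the remaining $\epsilon H_n$. The perturbed Hamiltonian is thus at least $(1-\epsilon)\ETF_n-o(T^4)+\sum_ih'_i$, where
\begin{equation}
\langle\psi,h'\psi\rangle=\int\Big[\theta\big(|\nabla\psi|^2+V|\psi|^2\big)+Tu|\psi|^2\Big].
\end{equation}
Here $u$ and $\theta$ are evaluated at $y=x/\sqrt T$, with $\theta=\epsilon$ for $V(y)\le\kappa$ and $\theta=1-\epsilon$ elsewhere. Bounding the canonical partition function by $z^{-n}$ times the grand canonical one, we get
\begin{multline}
F(u)\ge(1-\epsilon)\ETF_n-o(T^4)+nT\ln z\\
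-T\sum_{j\ge1}\frac{z^j}{j}\Tr e^{-jh'/T}.
\label{grand}
\end{multline}

Divide space into cubes of side $\ell\sqrt T$ with Neumann boundary conditions. A cube contributes at most
\begin{equation*}
e^{-j\inf(\theta V+u)}\Big(1+\ell T/\sqrt{4\pi j\inf\theta}\Big)^3
\end{equation*}
to the trace, where the infima are over the cube in the variable $y$. Letting $T\to\infty$ and then $\ell\to0$ gives
\begin{equation}
\limsup\frac{\Tr e^{-jh'/T}}{T^3}\le\int\frac{e^{-j(\theta V+u)}}{(4\pi j\theta)^{3/2}}\,d^3y .
\end{equation}
Moreover $h'\ge\epsilon h$, so that $\Tr e^{-jh'/T}\le(T/j\epsilon)^3$. The limit may therefore be taken term by term in Eq.~(\ref{grand}), even for $z=1$. The region $V\le\kappa$ contributes at most $C(\kappa/\epsilon)^{3/2}$. Letting $\kappa\to0$ and then $\epsilon\to0$ proves Eq.~(\ref{lower}).

\smallskip
\noindent{\it Upper bound.} Let $\Ein_k$ be the ground state energy of $k$ atoms confined to $V<\kappa T$ by Dirichlet conditions. It is nondecreasing in $k$. Apply Eq.~(\ref{ims}) to a ground state $\Psi$ of $n'=\lceil(1+\epsilon)n\rceil$ atoms:
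\begin{equation}
E^0_{n'}+o(T^4)\ge\sum_I\|\chi_I\Psi\|^2\Ein_{|I|}.
\end{equation}
Under the probabilities $\|\chi_I\Psi\|^2$, the mean of $n'-|I|$ is at most $2E^0_{n'}/\kappa T=o(n)$. So $|I|\ge n$ with probability tending to one. Since $\epsilon$ is arbitrary,
\begin{equation}
\Ein_n\le\ETF_n+o(T^4).
\label{inner}
\end{equation}

Next we place disjoint cubes of side $K/\sqrt T$ in the region $x/\sqrt T\in\Lambda$, where $\Lambda=\{2\kappa\le V\le1/\kappa\}$, filling it up to a boundary layer. We shrink each cube by the range of $v$ and impose Dirichlet conditions. The cube centered at $\sqrt T\,y_j$ receives $k_j=\lfloor K^3D(y_j)\rfloor$ atoms. Because $\int_\Lambda D<g_3(z)\le\nu$, we have $\sum_jk_j<n$ for large $T$. The other atoms go into the ground state of the inner region, with energy at most $\Ein_n$. Atoms in different regions do not interact. By the min-max principle, the partition function of $H_n$ is at least $e^{-\Ein_n/T}$ times the product of those of the cubes.

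After rescaling lengths by $\sqrt T$, each cube has side $K-o(1)$, temperature one, and a potential $V(y_j)+o(1)$. It holds a bounded number of atoms, whose interaction range is $O(a\sqrt T)\to0$. In three dimensions, smooth functions that vanish near the walls and near all coincidences $x_i=x_l$ are dense in the Dirichlet form domain. Such functions eventually do not feel the interaction. By the min-max principle, the partition function of a cube is therefore at least $[1-o(1)]e^{-k_jV(y_j)}Z_{k_j}(K)$, where $Z_k(K)$ is that of the ideal gas in a cube of side $K$.

The thermodynamic limit of the ideal gas~\cite{ruelle} gives, as $K\to\infty$ and uniformly for $y_j\in\Lambda$,
\begin{multline}
K^{-3}\big[k_jV(y_j)-\ln Z_{k_j}(K)\big]\\
=D(y_j)\ln z-\frac{g_{5/2}\big(ze^{-V(y_j)}\big)}{(4\pi)^{3/2}}+o(1).
\end{multline}
Each cube has volume $K^3/T^3$ in the variable $y$. We sum over cubes, use Eq.~(\ref{inner}), and let $T\to\infty$, $K\to\infty$ and $\kappa\to0$ in this order. The result is
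\begin{equation*}
\limsup F(0)/T^4\le b+g_3(z)\ln z-g_4(z)=b+\Phi(\nu),
\end{equation*}
which proves Eq.~(\ref{free}). \hfill$\square$

\subsection{States close to equilibrium}

\noindent\textbf{Lemma 2.} {\it Assume (\ref{regime}), and let $\rho$ be an $n$-atom state with $\Tr H_n\rho-TS(\rho)\le F(0)+o(T^4)$. Then its energy and interaction energy are
\begin{align}
\Tr H_n\rho&=\ETF_n+3g_4(z)T^4+o(T^4),\label{energy}\\
W&=\tfrac25(1-s)\ETF_n+o(T^4).\label{W}
\end{align}
For every bounded continuous $u$ that vanishes near the origin,
\begin{equation}
T^{-3}\Big\langle\sum_iu(x_i/\sqrt T)\Big\rangle\to\int uD .
\label{density}
\end{equation}
If $z<1$, the occupation of every orbital is $o(T^3)$, uniformly in the orbital.}
\medskip

\noindent{\it Proof.} We use $\rho$ as a trial state for perturbed problems, which is Griffiths' argument~\cite{griffiths}. Let $F$ denote the unperturbed free energy.

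At temperature $rT$ the variational principle gives $(1-r)TS(\rho)\ge F(rT)-F(T)-o(T^4)$. By Lemma 1, $F(rT)/T^4\to b+r^4\Phi(\nu/r^3)$. The function $\Phi$ is differentiable, with $\Phi'=\ln z$. Letting $r\to1$ from both sides yields $S(\rho)/T^3\to4g_4(z)-\nu\ln z$. Adding $TS(\rho)$ to the free energy gives Eq.~(\ref{energy}).

For hard spheres, Eq.~(\ref{W}) reads $0=o(T^4)$. For bounded $w$, replacing $w$ by $\lambda w$ changes $b$ to $A(\lambda)^{2/5}b$. Hence
\begin{equation}
(\lambda-1)W\ge\big[A(\lambda)^{2/5}-1\big]\ETF_n-o(T^4).
\label{lambda}
\end{equation}
Letting $\lambda\to1$ from both sides and using Eq.~(\ref{s}) gives Eq.~(\ref{W}).

For small $\epsilon$ of either sign, Eq.~(\ref{lower}) applies to $\epsilon u$. Thus $\epsilon$ times the left side of Eq.~(\ref{density}) is at least $P(0)-P(\epsilon u)-o(1)$. Since $P(0)-P(\epsilon u)=\epsilon\int uD+o(\epsilon)$, Eq.~(\ref{density}) follows.

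Finally, let $z=e^{-2\epsilon}<1$. Then $\nu$ is finite, so $b=0$. Given an orbital $\psi$, we replace $h$ by $h-\epsilon T|\psi\rangle\langle\psi|$ and drop $v$. The lowest level is at least $-\epsilon T$, and by interlacing the other levels are bounded below by those of $h$. The logarithm of the grand partition function at fugacity $z$ is then at most $T^3g_4(z)-\ln(1-e^{-\epsilon})$. The perturbed free energy is therefore at least $F-o(T^4)$, so that $\epsilon T\langle n_\psi\rangle=o(T^4)$. \hfill$\square$

\smallskip
The condensate fraction is the same if the core is defined by $h\le\kappa T$ instead of $V\le\kappa T$. For $\nu=\infty$, the number of atoms with $h>\kappa T$ is at most $\Tr H_n\rho/\kappa T=o(n)$. For finite $\nu$ we have $b=0$, so $v$ may be dropped in the lower bound, and the proof of Eq.~(\ref{density}) applies to the perturbation $Tu(h/T)$.

\subsection{Bound on the interaction energy}

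The ratio $t_*/\tau$ can diverge in the limit (\ref{limit}). The error in Eq.~(\ref{W}) could then accumulate, so we also need a quantitative bound.

\medskip
\noindent\textbf{Lemma 3.} {\it Let $w$ be bounded, and let $\sigma\ge1$, $T\le C\sigma$ and $\sigma^3\le Cn$. If $F^{\rm id}$ is the canonical free energy for $v=0$, then
\begin{equation}
F-F^{\rm id}\le Cn\big(\mu_n+a\sigma^{3/2}\big).
\label{apriori}
\end{equation}}

\noindent{\it Proof.} Let $\phi_k$ be the eigenfunctions of $h$, with excitation energies $\varepsilon_k$ and $\varepsilon_0=0$. Put $\bar n_k=(e^{\varepsilon_k/T}-1)^{-1}$ for $k\ge1$. With energies measured from the lowest level, the ideal canonical partition function is nondecreasing in $n$. For distinct excited levels $k$ and $l$, the probability that $n_k\ge i$ and $n_l\ge j$ is therefore at most $e^{-(i\varepsilon_k+j\varepsilon_l)/T}$. Summing over $i$ and $j$, we find for $k,l\ge1$
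\begin{equation}
\langle n_0n_l\rangle\le n\bar n_l,\qquad
\langle n_k(n_l-\delta_{kl})\rangle\le2\bar n_k\bar n_l .
\label{moments}
\end{equation}
We also have $\bar n_k\le C\sigma$, $\sum_k\bar n_k\le C\sigma^3$, and
\begin{equation}
\sum_{k\ge1}\bar n_k|\phi_k(x)|^2\le C\sigma^{3/2}.
\label{pointwise}
\end{equation}
To see the last bound, expand $\bar n_k=\sum_je^{-j\varepsilon_k/T}$. The $j$th term is at most $C(T/j)^{3/2}$ for $j\le T$, by comparison with the free heat kernel. For $j>T$ it is at most $Ce^{-cj/T}$, because of the gap.

If $\mu_n\ge1$, put $\phi(x)=\mu_n^{-3/4}\phi_0(x/\sqrt{\mu_n})$. Let $\varphi$ be $\phi_0+\phi$, normalized. The reflection $R=1-2|\varphi\rangle\langle\varphi|$ maps $\phi_0$ to $-\phi$, and $\|RhR-h\|\le8\|h\varphi\|\le C\mu_n$. If $\mu_n<1$, put $\phi=\phi_0$ and $R=1$.

Our trial state is the ideal Gibbs state with $R$ applied to every atom. Its entropy is unchanged, and its one-body energy rises by at most $Cn\mu_n$. Since $|R\phi_k|^2\le2|\phi_k|^2+C|\langle\varphi,\phi_k\rangle|^2$, Eq.~(\ref{pointwise}) also holds for the orbitals $R\phi_k$. The state is diagonal in their occupation numbers, and for $v\ge0$ each exchange integral is bounded by the direct one. By Eq.~(\ref{moments}) its interaction energy is at most
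\begin{equation*}
C\Big(\int v\Big)\Big(n^2\int|\phi|^4+n\sigma^{3/2}\Big).
\end{equation*}
Here $\int v=a\int w$ and $na=\frac8{15}\mu_n^{5/2}$, while $\int|\phi|^4\le C\min(1,\mu_n^{-3/2})$. This gives Eq.~(\ref{apriori}). \hfill$\square$

\subsection{Decay law}

We now prove the theorem. Uniform estimates are obtained by taking an arbitrary sequence $n(N)$ and passing to a subsequence on which all ratios converge.

By Eq.~(\ref{gs}), $e_N\ge[\frac57-o(1)]\mu$. The predicted thermal energy per atom is
\begin{equation}
q_n=e_N-\tfrac57\mu+\tfrac57s(\mu-\mu_n).
\end{equation}
We have $q_n\le q_0$ and $[s-o(1)]e_N\le q_0\le e_N$, where $q_0$ is the value at $\mu_n=0$. Put $n_*=\zeta_3^4(q_0/3\zeta_4)^3$, so that $t_*=\tau\ln(N/n_*)+o(\tau)$. It thus suffices to consider $ce_N^3\le n\le N$.

\smallskip
\noindent{\it Temperature.} In this range $\sigma_n\to\infty$, $\sigma_n^3\le Cn$, $n/\sigma_n^4\to0$ and $\ETF_n\le C\sigma_n^4$. Furthermore,
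\begin{equation}
\frac{\mu_n}{\sigma_n}=\Big(\frac nN\Big)^{3/20}\frac{\mu}{(Ne_N)^{1/4}}\le C\eta^{3/4}.
\end{equation}
So (\ref{regime}) holds for $T=r\sigma_n$ with any fixed $r>0$, and Eq.~(\ref{energy}) gives the Gibbs energy at that temperature. The ratio $g_4(z)/g_3(z)$ decreases with $z$, so
\begin{equation}
\frac{\zeta_4}{\zeta_3}\min(\nu,\zeta_3)\le g_4(z)\le\zeta_4 .
\label{gbounds}
\end{equation}
The Gibbs energy minus $\ETF_n$ therefore lies between $c\min(r,r^4)\sigma_n^4$ and $Cr^4\sigma_n^4$, up to $o(\sigma_n^4)$. The Gibbs energy increases with temperature, and $e_n\le e_N$ by Eq.~(\ref{balance}). It follows that $T_n\le C\sigma_n$.

\smallskip
\noindent{\it Interaction energy.} By the definition of $\Delta_n$,
\begin{equation}
\Tr H_n\rho_n-T_nS(\rho_n)=F(T_n)+T_n\Delta_n,
\label{near}
\end{equation}
and $T_n\Delta_n\le C\sigma_n^{4-\xi}$. If $T_n/\sigma_n$ has a positive limit, Lemma 2 applies to $\rho_n$. If $T_n/\sigma_n\to0$, the bounds above give $ne_n\le\ETF_n+o(\sigma_n^4)$. Equation (\ref{lambda}) then follows directly from Eq.~(\ref{gs}) for $\lambda w$, with error $o(\sigma_n^4)$. In both cases, uniformly in $n$,
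\begin{equation}
W_n/n=\tfrac27(1-s)\mu_n+o(e_N).
\label{Wn}
\end{equation}
For bounded $w$ we also use $\rho_n$ as a trial state for the ideal gas. With Eq.~(\ref{near}) this gives $W_n\le F-F^{\rm id}+T_n\Delta_n$. By Lemma 3,
\begin{equation}
0\le W_n/n\le C\big(\mu_n+a\sigma_n^{3/2}+e_N\sigma_n^{-\xi}\big).
\label{Wbound}
\end{equation}
For hard spheres this holds trivially.

\smallskip
\noindent{\it Summation.} Equation (\ref{balance}) gives
\begin{equation}
e_n=e_N-\sum_{k=n+1}^N\frac{W_k}{k(k-1)} .
\end{equation}
We replace $W_k/k$ by $\frac27(1-s)\mu_k$. For $k>\epsilon N$ the total error is $o(e_N)\ln(1/\epsilon)$, by Eq.~(\ref{Wn}). For $ce_N^3\le k\le\epsilon N$, Eq.~(\ref{Wbound}) bounds the total error by
\begin{equation*}
C\big[\epsilon^{2/5}\mu+a(Ne_N)^{3/8}+e_N^{1-\xi}\big].
\end{equation*}
The middle term is at most $C\eta^{15/8}e_N$, since $a=\frac8{15}\mu^{5/2}/N$ and $e_N\ge c\mu$. We take the limit (\ref{limit}) and then $\epsilon\to0$. Using $\sum_k\mu_k/(k-1)=\frac52(\mu-\mu_n)+o(\mu)$, we obtain
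\begin{equation}
e_n=\tfrac57\mu_n+q_n+o(e_N).
\label{en}
\end{equation}

\smallskip
\noindent{\it Atom numbers.} For $t\ge\delta\tau$ we have $q_n\ge ce_N$. Equation (\ref{en}) then excludes $T_n/\sigma_n\to0$, so Lemma 2 applies at $T=T_n$ and gives
\begin{equation}
nq_n\sim3g_4(z)T_n^4,\qquad N_T\sim g_3(z)T_n^3 ,
\label{two}
\end{equation}
where $\sim$ means that the ratio tends to one. The second relation follows from Eq.~(\ref{density}) by approximating the indicator function of $V>\kappa$ from above and below, and then letting $\kappa\to0$.

Since $\mu_n=\mu e^{-2t/5\tau}$, we have $\zeta_3(nq_n/3\zeta_4)^{3/4}\sim M(t)$. If $z=1$, Eq.~(\ref{two}) gives $N_T\sim M$ and $M\le[1+o(1)]n$. If $z<1$, it gives $N_T\sim n$, and Eq.~(\ref{gbounds}) gives $M\ge[1-o(1)]n$. Hence $N_T\sim\min\{n,M\}$.

Next, $M/n\sim(n_*/n)^{1/4}(q_n/q_0)^{3/4}$. When $n/n_*$ is bounded, $\mu_n/e_N\le C\mu e_N^{1/5}N^{-2/5}\le C\eta$, so $q_n/q_0\to1$. When $n/n_*\to\infty$, both $M/n$ and $(n_*/n)^{1/4}$ tend to zero. This proves Eq.~(\ref{fraction}). For $t\ge t_*+\delta\tau$, the ratio $M/n$ stays above a constant larger than one. Then $z<1$, and the last statement of the theorem follows from Lemma 2. \hfill$\square$

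\section{Relation to experiment}

The remarks in this section are estimates and are not part of the theorem.

A cloud of $10^6$ metastable helium atoms with $a=142a_0$ and a mean trap frequency of $2\pi\times194$~Hz, as in Ref.~\cite{knoop}, has $\eta\approx0.33$. For hard spheres with these parameters, $N_h/N\approx0.16$, and Eq.~(\ref{pure}) gives $t_*\approx7\tau$. Mean-field corrections, of relative order $\mu_n/T_n$, are not small at this value of $\eta$.

The heat comes from short-range correlations and is released in rare events with energy of order $\hbar^2/ma^2$, which is about $2$~mK for helium. This has two consequences. First, an isolated cloud can be expected to satisfy Eq.~(\ref{assumption}) only if many such events occur. This means $N\mu a^2\gg1$, or $\mu\gg N^{1/6}$ in trap units. The theorem covers that regime, which includes the thermodynamic limit at small $\eta$ and lies outside the Gross-Pitaevskii limit.

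Second, a trap of smaller depth $U$ retains only part of the heat, much like a reservoir of finite width in Ref.~\cite{bouchoule}. Keeping only wave numbers below $k_U=\sqrt{2mU}/\hbar$ in Eq.~(\ref{s}), and ignoring secondary collisions, replaces $s$ by about $2k_Ua/\pi$. This is about $0.03$ for helium at $U/k_B=3~\mu$K. The ratios $\tau'/\tau=1.7(2)$ and $1.5(2)$ of Ref.~\cite{knoop} lie on the side of $\frac43$ given by Eq.~(\ref{rate}). They were measured in an optical trap, however, and we do not claim that this heating explains them.

\section{Conclusions}

We have derived the one-body decay of a trapped condensate from an interacting many-body Hamiltonian, for all initial temperatures up to $T_c$. The ideal-gas law of Refs.~\cite{zin,knoop} is the leading behavior when the thermal fraction is large compared to $(\mu/k_BT_c)^{3/4}$. For colder clouds it is replaced by Eq.~(\ref{law}). In a deep trap, cooling the initial cloud cannot extend the life of the condensate beyond the time in Eq.~(\ref{pure}), which is fixed by $\tau$, the gas parameter and the constant $s$.

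We have assumed thermalization, in the form of Eq.~(\ref{assumption}), and have not proved it. Before $t_*$ we identify the condensate with the narrow core of a bimodal distribution, without proving that it occupies a single orbital. Traps of finite depth and potentials with an attractive part remain to be treated at the same level of rigor.

\begin{thebibliography}{99}

\bibitem{zin} P.~Zi\'n, A.~Dragan, S.~Charzy\'nski, N.~Herschbach, P.~Tol, W.~Hogervorst, and W.~Vassen, J. Phys. B \textbf{36}, L149 (2003), arXiv:quant-ph/0303134.

\bibitem{knoop} S.~Knoop, J.~S.~Borbely, R.~van Rooij, and W.~Vassen, Phys. Rev. A \textbf{85}, 025602 (2012), arXiv:1112.4754.

\bibitem{dogra} L.~H.~Dogra, J.~A.~P.~Glidden, T.~A.~Hilker, C.~Eigen, E.~A.~Cornell, R.~P.~Smith, and Z.~Hadzibabic, Phys. Rev. Lett. \textbf{123}, 020405 (2019).

\bibitem{timmermans} E.~Timmermans, Phys. Rev. Lett. \textbf{87}, 240403 (2001).

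\bibitem{dziarmaga} J.~Dziarmaga and K.~Sacha, Phys. Rev. A \textbf{68}, 043607 (2003).

\bibitem{phonons} I.~Bouchoule, M.~Schemmer, and C.~Henkel, SciPost Phys. \textbf{5}, 043 (2018).

\bibitem{bouchoule} I.~Bouchoule, L.~Dubois, and L.-P.~Barbier, Phys. Rev. A \textbf{104}, L031304 (2021), arXiv:2106.06236.

\bibitem{dsy} A.~Deuchert, R.~Seiringer, and J.~Yngvason, Commun. Math. Phys. \textbf{368}, 723 (2019), arXiv:1803.05180.

\bibitem{ls} E.~H.~Lieb and R.~Seiringer, Phys. Rev. Lett. \textbf{88}, 170409 (2002).

\bibitem{lsy} E.~H.~Lieb, R.~Seiringer, and J.~Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).

\bibitem{lssy} E.~H.~Lieb, R.~Seiringer, J.~P.~Solovej, and J.~Yngvason, \textit{The Mathematics of the Bose Gas and its Condensation} (Birkh\"auser, Basel, 2005), Chap.~6, arXiv:cond-mat/0610117.

\bibitem{koltun} D.~S.~Koltun, Phys. Rev. Lett. \textbf{28}, 182 (1972).

\bibitem{ruelle} D.~Ruelle, \textit{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969), Chap.~3.

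\bibitem{griffiths} R.~B.~Griffiths, J. Math. Phys. \textbf{5}, 1215 (1964).

\end{thebibliography}

\end{document}
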